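\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\OA}{\operatorname{OA}}
\newcommand{\GF}{\operatorname{GF}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\bT}{\mathbf T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}

\title{Nearly saturated orthogonal arrays for all large run sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An orthogonal array of resolution III with $n$ factors at $s$ levels in $N$ runs can exist only if $s^2$ divides $N$ and $n\le (N-1)/(s-1)$. We prove that these two conditions are asymptotically sufficient for every prime power $s$: each multiple $N$ of $s^2$ is the run size of an orthogonal array with $(1-o(1))N/(s-1)$ factors. For two levels this is the asymptotic form of the Hadamard conjecture, recently obtained by Young [arXiv:2612.12372]. For more than two levels, the classical constructions come this close to saturation only for run sizes that contain a high power of $s$. Consequences for mixed level designs and for the highest attainable resolution are also given.
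\end{abstract}

\section{Introduction}\label{sec1}

Designs for qualitative factors are ranked first by their resolution. Ties are broken by generalized minimum aberration [Xu and Wu (2001)] or by generalized resolution [Deng and Tang (1999), Gr\"omping and Xu (2014)]. These criteria compare arrays that are already available. Behind them stands an existence question: what is the largest number $n_s(N)$ of $s$-level factors that an orthogonal array (OA) in $N$ runs can accommodate? Resolution III or higher requires that $s^2$ divide $N$, and the bound of Rao (1947) gives $n_s(N)\le (N-1)/(s-1)$.

For $s=2$, equality for all multiples of four is the Hadamard conjecture. De Launey and Gordon (2001), together with Graham and Shparlinski (2008), reached about half of the bound for all such $N$. Young (2026) has now shown $n_2(N)\ge N-O(N^{3/4})$.

Much less is known for $s\ge3$. Rao's bound is attained for prime powers $s$ and $N=s^j$, and almost attained for $N=2s^j$ [Addelman and Kempthorne (1961)]. Further series come from generalized Hadamard matrices; see de Launey and Dawson (1994) and Hedayat, Sloane and Stufken (1999). For fixed $s$, these constructions approach the bound only when $N$ contains a growing power of $s$. We know of no earlier construction that approaches it for all admissible $N$, even for three levels.

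This paper shows that $n_s(N)\sim N/(s-1)$ for every prime power $s$, as $N$ runs through all multiples of $s^2$. The two-level argument does not carry over. It makes unwanted inner products cancel by reversing signs, and for $s\ge3$ no permutation of the levels reverses the signs of all contrasts. We produce signs in two other ways. Quadratic forms supply signs for dense parts of the design, but at the price of a large power of $s$ in the run size. The remaining residue of $N$ is supplied by changing a sparse set of entries, since a change from level $a$ to level $b$ has a negative, namely the change from $b$ to $a$. Both devices leave errors of low rank, which are then removed exactly.

Several ideas are borrowed. Like Young, we start below the desired run size and append runs, and we use the greedy expansion of an integer that appears in his paper with a reference to Mark (2026). Adding weights by anticommutation follows Seberry Wallis (1976) and Craigen (1995). Lemma~\ref{le4}(i) is a variant of the way in which de Launey and Dawson (1994) turn sign matrices into matrices over a finite field. We also use rank one blocks as in Kharaghani (1985), spreads as in Dillon (1974), hyperplane blocks as in McFarland (1973) and the rounding method of Krivine (1979).

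Section~\ref{sec2} states the main result and collects tools for correcting inner products. Section~\ref{sec3} constructs a weighing matrix whose weight is adapted to $N$. Section~\ref{sec4} combines it with a regular design and introduces the sparse modification. Section~\ref{sec5} completes the array and the proof. Open questions are discussed in Section~\ref{sec6}.

We write $\OA(N,s^n,2)$ for an array of strength two, that is, of resolution at least III. Except in Theorem~\ref{th1} and its corollaries, $s\ge3$ is a power of the prime $p$. The levels are the elements of $F=\GF(s)$, and $\Tr$ is the trace to $F$. We put $\omega=2$ for odd $s$ and $\omega=1$ for even $s$, and we fix $\delta=10^{-4}$. Two standard facts on primes are needed, for fixed $g$, fixed $k\ge3$ and fixed $\eta>0$.
\begin{itemize}
\item[(P1)] Every large integer $H\equiv k \pmod{\operatorname{lcm}(2,g)}$ is a sum of $k$ primes that are $\equiv1\pmod g$ and lie between $(1-\eta)H/k$ and $(1+\eta)H/k$. This form of Vinogradov's theorem is contained in the unconditional part of Green and Tao (2010).
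\item[(P2)] For large $y$, there is a prime $\equiv-1\pmod g$ in $[y-y^{19/20},y]$; see, for example, Thorner and Zaman (2024).
\end{itemize}

\section{Run sizes and Gram matrices}\label{sec2}

\begin{theorem}\label{th1}
Let $s$ be a prime power and $\varepsilon>0$. For every sufficiently large multiple $N$ of $s^2$, there is an $\OA(N,s^n,2)$ with
\[
n\ge(1-\varepsilon)\frac{N}{s-1}.
\]
\end{theorem}

The case $s=2$ is due to Young (2026); we prove the cases $s\ge3$.

\begin{corollary}\label{co1}
Let the prime power $s$ be a power of each of $s_1,\ldots,s_k$, and let $\varepsilon>0$. For every sufficiently large multiple $N$ of $s^2$, an $\OA(N,s_1^{n_1}\cdots s_k^{n_k},2)$ exists whenever $\sum n_i(s_i-1)\le(1-\varepsilon)N$.
\end{corollary}

\begin{corollary}\label{co2}
Let $s$, $\varepsilon$ and $N$ be as in Theorem~\ref{th1}. If $1+N/(s^2-s)\le n\le(1-\varepsilon)N/(s-1)$, then the highest resolution of an $N$ run design for $n$ factors at $s$ levels is exactly III. In particular, every generalized minimum aberration design with these parameters is an OA.
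\end{corollary}

Corollary~\ref{co1} follows by replacing $s$-level columns with saturated $s_i$-level arrays in $s$ runs. Corollary~\ref{co2} follows from Rao's bound $N\ge s\{1+(n-1)(s-1)\}$ for strength three.

\begin{example}
For every large $\lambda$, whatever its prime factors, $9\lambda$ runs accommodate $(4.5-o(1))\lambda$ orthogonal three-level factors. In $16\lambda$ runs, two-level and four-level factors can be mixed in any proportion so as to use all but $o(\lambda)$ degrees of freedom.
\end{example}

We code the level $a$ by the row vector $\varphi(a)=se_a-\mathbf 1\in\mathbb R^s$. Coding all entries of an array $A$ gives its model matrix $\Phi(A)$ and its Gram matrix $G(A)=\Phi(A)^{\mathrm T}\Phi(A)$, which has an $s\times s$ block for each pair of columns. A column is \emph{balanced} if it contains all levels equally often. Let $T=sI-\mathbf 1^{\mathrm T}\mathbf 1$. In an array with $m$ rows, every diagonal block has trace $m\operatorname{tr}T$, and it equals $mT$ if and only if the column is balanced. The block of two balanced columns is $s^2$ times their frequency table, minus $m$ in each entry.

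For a partition $\pi$ of the columns, let $\bT_\pi$ have the block $T$ for any two columns in the same class, and zero blocks elsewhere. We write $\bT$ if all classes are singletons. Thus $A$ is an OA if and only if $G(A)=m\bT$. An array or block matrix \emph{on $\pi$} is one whose columns are indexed by the classes of $\pi$ and then repeated within each class. For instance, an OA on $\pi$ has Gram matrix $m\bT_\pi$.

\begin{definition}
(i) An array is \emph{resolved} if its rows are partitioned into sets of $s^2$ rows, on each of which all columns are balanced.

(ii) $\cE_k$ is the group of symmetric $k\times k$ block matrices whose diagonal blocks all equal $dT$, for some multiple $d$ of $s^2$, and whose other blocks are $s^2$ times integer matrices with zero row and column sums.
\end{definition}

An array with $k$ balanced columns has its Gram matrix in $\cE_k$ if $s^2$ divides the number of rows. The next three lemmas are proved in the Appendix. Their constants depend on $s$ only.

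\begin{lemma}\label{le1}
There is a constant $C$ such that a resolved $\OA(m,s^n,2)$ exists whenever $s^2\mid m$ and $m\ge Cn$.
\end{lemma}

\begin{lemma}\label{le2}
Let the entries of $E\in\cE_k$ be at most $e$ in absolute value. Then $E=d\bT+E^{a}+E^{b}$, where $E^a$ and $E^b$ have zero diagonal blocks and the following holds for every $n$.
\begin{itemize}
\item[(i)] Some resolved array with $m=O(n^3k^3)$ rows has Gram matrix $m\bT+I_n\otimes E^{a}$.
\item[(ii)] Some resolved array with $m=O(k^3(e+n))$ rows has Gram matrix $m\bT+I_n\otimes E^{b}$.
\end{itemize}
Furthermore, let $\pi$ have $k$ classes, each a union of at most $B$ classes of a partition $\kappa$.
\begin{itemize}
\item[(iii)] If $s^2\mid m$ and $m\ge Ck$, some resolved array with at most $sBm$ rows has Gram matrix $-m\bT_\pi$ plus a multiple of $\bT_\kappa$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{le3}
There is a constant $c>0$ with the following property. Let $E$ be a symmetric block matrix with spectral norm at most $c$, all of whose blocks have zero row and column sums. Suppose that its diagonal blocks are $\sum_a\mu_{ya}\varphi(a)^{\mathrm T}\varphi(a)$, with $\sum_a\mu_{ya}=0$ and $\sum_{y,a}\mu_{ya}^2\le c$. Then $\bT+E$ is the expected Gram matrix of a single random row.
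\end{lemma}

We will also use the classical \emph{conference matrix over $\ZZ_g$} of order $q+1$, where $q\equiv1\pmod g$ is a prime power. Its rows and columns are indexed by representatives of the points of the projective line over $\GF(q)$. The diagonal is blank, and the entry $(x,y)$ is the discrete logarithm of $\det(x,y)$ modulo $g$. The differences between two columns are uniformly distributed over $\ZZ_g$.

\section{Weighing matrices with prescribed weight}\label{sec3}

Let $Q$ be a fixed power of $s$, and let $\Gamma$ be the additive group of $\GF(Q)$.

\begin{definition}
(i) A \emph{$\Gamma$-matrix} is a square matrix whose entries are elements of $\Gamma$ or blanks. It is \emph{full} if there are no blanks. A character $\psi$ of $\Gamma$ is applied entrywise, with blanks sent to zero. The matrix $X$ has \emph{weight} $W$ if $\psi(X)^*\psi(X)=WI$ for all $\psi\ne1$.

(ii) A set of cells is \emph{simple} if it is a disjoint union of rectangles $I\times J$ with $|J|=O(|I|)$, such that each row meets $O((\log N)^{20})$ rectangles.
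\end{definition}

Weight $W$ means that each column has $W$ entries and that the differences between any two columns are uniformly distributed. Adjoints, Kronecker products and sums with disjoint supports are defined through the characters. For example, the Kronecker powers of the multiplication table of $\GF(Q)$ are full, with order and weight $Q^j$.

\begin{lemma}\label{le4}
(i) Attach the sign $(-1)^{a(u)\cdot b(v)}$ to the entry $(u,v)$ of a $\Gamma$-matrix, where $a(u),b(v)\in\{0,1\}^k$, and suppose that the signed matrix has weight $W$. Then its entries can be replaced by full blocks of order $Q^{2k}$, and its blanks by blank blocks, to give an unsigned $\Gamma$-matrix of weight $Q^{2k}W$.

(ii) There is a full $\Gamma$-matrix of order and weight $12Q^{24}$.

(iii) For every prime $\rho\equiv-1\pmod Q$, there is a symmetric $\Gamma$-matrix $C_\rho$ of order $\rho^2+1$ and weight $\rho^2$ with blank diagonal.
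\end{lemma}

\begin{proof}
(i) Choose $\alpha$ so that $\xi_1^2+\xi_1\xi_2+\alpha\xi_2^2$ is irreducible over $\GF(Q)$. For $a,b\in\{0,1\}$, the form $g_{ab}=a\xi_1^2+\xi_1\xi_2+b\alpha\xi_2^2$ is nondegenerate, and it splits unless $a=b=1$. Hence $\sum_\xi\psi(g_{ab}(\xi))=(-1)^{ab}Q$ for all $\psi\ne1$. Completing the square gives
\[
Q^{-1}\sum_\xi\psi\bigl(g_{ab}(\xi)+\xi\cdot(z-z')\bigr)=(-1)^{ab}\psi\bigl(H_{ab}(z,z')\bigr),\qquad z,z'\in\GF(Q)^2,
\]
with a full $\Gamma$-matrix $H_{ab}$ that does not depend on $\psi$. Therefore $\psi(H_{ab})=(-1)^{ab}QU_aU'_b$, where $U_a$ and $U'_b$ are the unitary Fourier multipliers with symbols $\psi(a\xi_1^2+\xi_1\xi_2)$ and $\psi(b\alpha\xi_2^2)$. Replace the sign at $(u,v)$ by $\bigotimes_jH_{a_j(u)b_j(v)}$. Under $\psi$, the new matrix is $Q^k$ times the signed matrix tensored with an identity, multiplied on both sides by block diagonal unitary matrices.

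(ii) Apply (i) to a Hadamard matrix of order 12, with unit vectors $a(u)$.

(iii) Let $f:\GF(\rho)^2\setminus\{0\}\to\Gamma$ be constant on each line through the origin, taking each value on $(\rho+1)/Q$ lines. The Fourier transform of $\psi\circ f$ vanishes at zero and has modulus $\rho$ elsewhere. Border the matrix $(f(z-z'))$ with a row and a column of the element $0\in\Gamma$, leaving the diagonal blank.
\end{proof}

\begin{theorem}\label{th2}
Fix an odd prime $r\ne p$. Let $D$ and $v$ be powers of $s$ that tend to infinity and are bounded by a power of $\log N$, and let $\tau=1+(1+o(1))/D$. Every large multiple $N$ of $s^2$ can be written as
\begin{equation}\label{eq1}
N=Wv+w,\qquad \omega s^2r^3\mid w,\qquad N^{2\delta}\le w\le2N^{2\delta},
\end{equation}
such that the following holds. For every abelian group $\cB$ of order at most $N^{13\delta}$, there is a symmetric $\Gamma$-matrix $X=X'\otimes C_\rho$ of weight $W$ and order $M=\tau W(1+O(N^{-\delta}))$. Here $10D\le\rho\le20D$, and $X'$ is indexed by pairs $(i,z)\in\ZZ_\ell\times Z$ with $20D\le\ell=O(D)$. Moreover:
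\begin{itemize}
\item[(i)] $X'$ is blank whenever row and column have the same $i$.
\item[(ii)] $Z=\{1,\ldots,K\}\times Z'$, where $K$ is a power of $Q$ that tends to infinity. The group $\cB$ acts freely on $Z'$ and leaves $X'$ invariant.
\item[(iii)] The blank cells of $X$ with $i\ne i'$ form a simple set, whose rectangles do not restrict the coordinate in $\{1,\ldots,K\}$.
\end{itemize}
\end{theorem}

\begin{proof}
Choose a prime $\rho\equiv-1\pmod Q$ in the stated range. Let $k=\lfloor\delta\log N/(2\log 2Q)\rfloor$, and let $K$ be the least power of $Q$ with $K\ge(20D+4)2^k$. Let $\ell$ be the even integer with $\ell-4\le K/2^k<\ell-2$. The number $\mu=\rho^2K^2Q^{2k}v$ has size $N^{\delta+o(1)}$, and $\mu/s^2$ is an integer coprime to $\omega r^3$. So there is an integer $x$ for which $W=\rho^2K^2Q^{2k}x$ satisfies (\ref{eq1}).

\emph{Expansion of $x$.} Fix $\zeta>0$ so small that $\log N/\log(1/\zeta)\le k/2$. Since $\log(12Q^{24})/\log Q$ is irrational, there are constants $b_0$ and $y_0$ such that each interval $[(1-\zeta)y,y]$ with $y\ge y_0$ contains a number $Q^a(12Q^{24})^b$ with $a\ge0$ and $0\le b\le b_0$.

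Choose $K_0=12Q^j\asymp N^{15\delta}$, and choose $a_0$ so that $\Pi=Q^{a_0}(12Q^{24})^{b_0}$ satisfies $x/(K_0^2\Pi)\asymp N^{1400\delta}$. Let $\rho_1\equiv-1\pmod Q$ be the largest prime with $x_1=K_0^2\rho_1^2\Pi\le x$. By (P2),
\[
x-x_1=O(xN^{-35\delta})\le\rho_1^2Q^{a_0},\qquad\text{and also}\qquad y_0\rho_1^2\le Q^{a_0}.
\]
Consider the list consisting of $C_{\rho_1}$, of $a_0$ full matrices of weight $Q$ and of $b_0$ full matrices of weight $12Q^{24}$. For $y_0\le y\le x-x_1$, the product of the weights in some sublist lies in $[(1-\zeta)y,y]$. Subtract such products greedily from $x-x_1$, and finish with at most $y_0$ empty products. This gives $x=x_1+\cdots+x_k$, where each $x_j$ with $j\ge2$ is zero or the product belonging to a sublist.

\emph{Commuting summands.} Let $\mathcal D=\ZZ_g\times\cB\times\ZZ_2^{m}$, with $k\le2^m\le2k$. The integer $g$ will be chosen below so that $|\mathcal D|\ge K_0(1+1/(2D))$. Write $\mathcal D$ as a product of cyclic groups and order it lexicographically. Let $\Lambda$ consist of the first $K_0/2$ elements with nonzero first coordinate, and their negatives. Then $|\Lambda|=K_0$. Let $h_d$, $d\in\Lambda$, be the columns of a full matrix of weight $K_0$, and let $S_d$ denote translation by $d$. The matrix $\sum_{d\in\Lambda}S_d\otimes h_dh_d^*$ has weight $K_0^2$. Let $X_1$ be its Kronecker product with all matrices in the list.

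For $j\ge2$, take distinct elements $d_j\in\ZZ_2^m$. Let $X_j$ be the Kronecker product of $S_{d_j}\otimes I_{K_0}$, of the matrices in the sublist for $x_j$, and of identities in place of the others. If $x_j=0$, let $X_j$ be blank. Then $X_j$ has weight $x_j$. Under each $\psi\ne1$, all these matrices and their adjoints commute. Their supports are symmetric and pairwise disjoint, and they are invariant under $\cB$.

\emph{Adding the weights.} Form a signed block matrix indexed by $\ZZ_2^k$. Its block $(u+e_j,u)$ is $(-1)^{u_1+\cdots+u_{j-1}}$ times $X_j$ if $u_j=0$, and the same sign times $X_j^*$ if $u_j=1$. All other blocks are blank. The parts belonging to different $j$ are Hermitian and anticommute, so the weight is $x$. With $b(u)_j=u_1+\cdots+u_{j-1}$, the sign of block $(u',u)$ is $(-1)^{(u'+u)\cdot b(u)}$. After changing the signs of some columns, Lemma~\ref{le4}(i) applies and gives a $\Gamma$-matrix $Y$ of weight $Q^{2k}x$. Let $Y_e$ arise from $Y$ by translating the block rows by $e\in\ZZ_2^k$. The $Y_e$ have disjoint supports, because the $X_j$ have.

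\emph{Symmetry.} Write $K=(\ell-4)2^k+2t+t'$, with $0\le t<2^k$ and $t'\in\{0,1\}$. For $i,i'\in\ZZ_\ell$, define a subset $S(i,i')$ of the lexicographically ordered group $\ZZ_2^k$. It is empty if $i'=i$, consists of the first $t$ elements if $i'=i\pm1$ and of the first $t'$ elements if $i'=i+\ell/2$, and is the whole group otherwise. For each $i$, there are exactly $K$ pairs $(i',e)$ with $e\in S(i,i')$. Use them to label the columns $h_{i,i',e}$ of a full matrix of weight $K$. For $i<i'$, let the block $(i,i')$ of $X'$ be
\[
\sum_{e\in S(i,i')}h_{i,i',e}\,h_{i',i,e}^{\mathrm T}\otimes Y_e,
\]
and let the block $(i',i)$ be its transpose. In a block row, different terms have orthogonal left factors. In a block column, the right factors run through an orthogonal basis. Hence $X'$ has weight $K^2Q^{2k}x$, and (i) and (ii) hold.

\emph{Order.} We have
\[
\frac MW=(1+\rho^{-2})(1+\rho_1^{-2})\,\frac{\ell2^k}{K}\,\frac{x_1}{x}\,\frac{|\mathcal D|}{K_0}.
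\]
The product of all factors but the last is $1+o(1)$ and at most $1+1/(4D)$. Raising $g$ by one changes the last factor by $O(N^{-\delta})$. So $g$ can be chosen to give $M/W=\tau+O(N^{-\delta})$, and then $|\mathcal D|\ge K_0(1+1/(2D))$.

\emph{Blanks.} In a cyclic group of order at most $N$, consider the pairs whose difference lies in a given interval. Repeated halving divides this set into nearly square rectangles, $O(\log N)$ of them in each row. This covers the relation ``different'' on any index set, while the relation ``equal'' needs one square per row. For products of relations, these counts multiply. The set $\Lambda$, the sets $S(i,i')$ and their complements are unions of $O(\log N)$ boxes, in each of which some coordinates are fixed, one lies in an interval and the others are free.

A cell of $X$ with $i\ne i'$ is blank in three cases: it lies on the diagonal of $C_\rho$; it lies outside the supports of all $X_j$; or it lies in the support of some $X_j$ and has $u+u'+e_j\notin S(i,i')$. Each case involves $O(\log N)$ values of $j$ and a product of a few of the relations just listed, with fewer than 20 logarithmic factors in all. This proves (iii).
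\end{proof}

\section{A regular design and its modification}\label{sec4}

Fix $\varepsilon$, with $1/\varepsilon\ge20$ an integer. We will construct an OA with at least $(1-11\varepsilon)N/(s-1)$ factors. The following constants are chosen in the order listed.
\begin{itemize}
\item A power $Q\ge\max(s^2,1/\varepsilon)$ of $s$.
\item A sufficiently large prime $r\equiv-1\pmod{2^{4s}}$. Let $\cN$ be the additive group of $\GF(r^2)$, and put $\cG=(\cN\rtimes\GF(r^2)^*)\times\ZZ_3^{r+1}$.
\item A sum $V_2$ of so many copies of the regular representation of $\cG$ over $F$ that at most a fraction $\varepsilon$ of its vectors have a nontrivial stabilizer.
\item A sufficiently large power $Q_1\ge Q^2$ of $s$, and an $F$-space $V_1$ of size $s^3Q_1/Q^2$.
\item A sufficiently small $\eta>0$.
\item A sufficiently large power $Q_2$ of $s$, and then a sufficiently large power $f$ of $Q$.
\end{itemize}
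Whenever an $O$-term contains $\eta$, its constant does not depend on $\eta$, $Q_2$ or $f$.

Let $V_3=\GF(Q_2)^j$, where $j$ is least with $Q_2^{j-1}\ge(\log N)^{21}$. Put
\[
V'=\GF(Q)^2\oplus V_1,\qquad V^0=V'\oplus V_2\oplus V_3,\qquad V=V^0\oplus V_4,\qquad D=|V_4|=|V^0|^3.
\]
A vector of $V$ is written $x=(\alpha_x,\beta_x,x_1,\ldots,x_4)$. We use the symmetric form
\[
\langle x,y\rangle=\Tr(\alpha_x\beta_y+\beta_x\alpha_y)+\sum_{j=1}^4x_j\cdot y_j,
\]
with dot products over $F$. The group $\cG$ acts on the component $x_2$ and preserves the form.

The \emph{inner rows} are the $x\in V$ with $x_4\ne0$. The \emph{inner columns} are the $y\in V$ for which $y_4\ne0$, $y_2$ has trivial stabilizer, and $\beta_y$ lies in a fixed set of representatives of $\GF(Q)^*/F^*$. There are at least $(1-3\varepsilon)|V|/(s-1)$ inner columns. An element $\gamma\in\Gamma$ acts on inner rows by adding $\gamma\beta_x$ to $\alpha_x$ if $\beta_x\ne0$, and by adding $\gamma$ to $\alpha_x$ otherwise. The orbits are called \emph{$\alpha$-lines}. Every inner column $x\mapsto\langle x,y\rangle$ is balanced on every $\alpha$-line.

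Put $m^*=2sQ_1+s^2$ for even $N$ and $m^*=3sQ_1+s^2$ for odd $N$. Apply Theorem~\ref{th2} with
\[
v=|V|,\qquad \tau=\frac{|V|-(1-2\varepsilon)m^*}{|V|-|V^0|}.
\]
To choose $\cB$, write $w/(\omega s^2r^3)=k_1^2+\cdots+k_4^2$. For every prime $q$, there is a circulant $(0,\pm1)$-matrix of order $q^2+q+1$ with orthogonal columns of squared length $q^2$ [Seberry Wallis and Whiteman (1975)]. Taking products over the prime factors of the $k_j$, we obtain an abelian group $\cB$ of order at most $w^6\le N^{13\delta}$, and elements $c_1,\ldots,c_4\in\ZZ[\cB]$ with coefficients $0,\pm1$ and $c_jc_j^*=k_j^2$. Here $*$ inverts all group elements.

The rows and columns of the resulting matrix $X$ are called \emph{outer}. Replace each entry $\gamma$ of $X$ by the array $(\langle\gamma x,y\rangle)$ on the inner rows and columns, and leave the blank cells empty for now. We call the result the \emph{regular part}. Let $\Phi_0$ be its model matrix, with zeros in the empty cells. Within each outer column, let $\kappa$ be the partition into sets of inner columns that differ only in $y_4$, and let $\nu$ be the partition into $\cN$-orbits.

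\begin{lemma}\label{le5}
$\Phi_0^{\mathrm T}\Phi_0=W|V|\,\bT-W|V^0|\,\bT_\kappa$.
\end{lemma}

\begin{proof}
Different outer columns give zero, because their differences are uniform on $\Gamma$ and the inner columns are balanced on $\alpha$-lines. Within one outer column, each of the $W$ entries contributes the Gram matrix of the rows $V$ minus that of the rows $V^0$. By the normalization of $\beta_y$, the restrictions of two inner columns to $V$, or to $V^0$, are equal or linearly independent.
\end{proof}

By (\ref{eq1}), the coefficient of $\bT$ falls short of $N$ by $w$. The next lemma supplies this amount.

\begin{lemma}\label{le6}
There is a matrix $P$, of the same format as $\Phi_0$, whose entries are zero or of the form $\varphi(a)-\varphi(a')$, and which has the following properties.
\begin{itemize}
\item[(i)] The column with outer index $o$ and inner index $y$ is supported on the rows $(bo,t\sigma y)$ with $b\in\cB$, $\sigma\in\cG$ and $t\in F^*$. Its entries depend only on $(b,\sigma,t)$, and their sum over $\sigma$ is zero.
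\item[(ii)] $P^{\mathrm T}\Phi_0+\Phi_0^{\mathrm T}P=0$.
\item[(iii)] $P^{\mathrm T}P=w\bT-(w/r^2)\bT_\nu$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $[\lambda]$ for the basis elements of $\ZZ[F^*]$, and $\Sigma$ for their sum. For odd $s$, consider the elements $1$, $1$ and $1-[\lambda]$, $\lambda\ne1$. For even $s$, consider $1$ and the elements $1-[\lambda]$, with one $\lambda\neq1$ from each pair $\{\lambda,\lambda^{-1}\}$. In both cases, these elements $d$ satisfy $\sum dd^*=\omega(s-\Sigma)$.

Let $a_1,\ldots,a_{4s}$ be the products $dc_j$, padded with zeros. Define
\[
A_1=(a_1),\qquad A_{j+1}=\begin{pmatrix}A_j&-a_{j+1}^*I\\ a_{j+1}I&A_j^*\end{pmatrix},\qquad A=A_{4s}.
\]
Then $A^*A=AA^*=ws^{-2}r^{-3}(s-\Sigma)I$. Let $A^\dagger$ be the transpose of $A$ with the elements of $\cB$, but not those of $F^*$, inverted. Let $(L_{ij})$ be the direct sum of $(r+1)/2^{4s}$ copies of $\bigl(\begin{smallmatrix}0&A\\A^\dagger&0\end{smallmatrix}\bigr)$. It has zero diagonal and satisfies
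\[
L^\dagger=L,\qquad L^*L=ws^{-2}r^{-3}(s-\Sigma)I.
\]

Next, let $\chi$ be the quadratic character of $\GF(r)$, and put $c_0=\sum_{u\in\cN}\chi(u+u^r)\,u\in\ZZ[\cN]$. Since $r\equiv3\pmod4$, we have $c_0^*=-c_0$. The Fourier transform of $c_0$ has modulus $r^{3/2}$ on the nonzero points of one line and vanishes elsewhere. Let $g$ generate $\GF(r^2)^*$. For $0\le i\le r$, let $g_i\in\cG$ be $g^i$ times the $i$th generator of $\ZZ_3^{r+1}$. The conjugates $g_ic_0g_i^{-1}$ belong to the $r+1$ different lines. Therefore the elements $R_{ij}=g_ic_0g_j^{-1}$ satisfy
\[
R_{ij}^*=-R_{ji},\qquad R_{ij}^*R_{i'j'}=\delta_{ii'}\,g_jc_0^*c_0g_{j'}^{-1},\qquad \sum_jg_jc_0^*c_0g_j^{-1}=r^3-r\sum_{u\in\cN}u.
\]
For $i\ne j$, their supports are disjoint. Write $\Delta=\sum_{i,j}L_{ij}R_{ij}=\sum_{h\in\cB\times\cG}\Delta_hh$, with $\Delta_h\in\ZZ[F^*]$. Each $\Delta_h$ is $0$, $\pm1$ or $\pm(1-[\lambda])$, and
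\begin{equation}\label{eq2}
\Delta_{h^{-1}}=-\Delta_h,\qquad \Delta^*\Delta=\frac{w}{s^2}(s-\Sigma)\Bigl(1-r^{-2}\sum_{u\in\cN}u\Bigr).
\end{equation}

For $h=(b,\sigma)$, define the entry of $P$ in row $(bo,t\sigma y)$ and column $(o,y)$ as
\[
\sum_\lambda\Delta_h(\lambda)\{\varphi(\lambda/t)-\varphi(0)\},
\]
where $\Delta_h(\lambda)$ is the coefficient of $[\lambda]$. These rows are distinct: the coordinate $\beta$ determines $t$, and $\cB\times\cG$ acts freely on the columns. The entries have the required form, and (i) holds because the coefficients of $c_0$ sum to zero.

For (ii), put $B(\lambda,\theta)=\sum_{t\ne0}\{\varphi(\lambda/t)-\varphi(0)\}^{\mathrm T}\varphi(t\theta)$. This equals $\sum_{aa'=\lambda\theta}\varphi(a)^{\mathrm T}\varphi(a')+\varphi(0)^{\mathrm T}\varphi(0)$ for $\theta\ne0$, and $-s\varphi(0)^{\mathrm T}\varphi(0)$ for $\theta=0$. So it is always a symmetric matrix. The block of $P^{\mathrm T}\Phi_0$ for the columns $(o,y)$ and $(o',y')$ is
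\[
\sum_{h,\lambda}\Delta_h(\lambda)B(\lambda,\theta_h),\qquad \theta_h=\langle\sigma y,y'\rangle+\Tr(X_{bo,o'}\beta_y\beta_{y'}),
\]
where terms with blank $X_{bo,o'}$ are omitted. Since $X$ and the form are symmetric and invariant, exchanging the two columns turns $\theta_h$ into $\theta_{h^{-1}}$. By (\ref{eq2}), the block then changes sign, which gives (ii).

Finally, the blocks of $P^{\mathrm T}P$ arise from the coefficients of $\Delta^*\Delta$ by the linear map $[\lambda]\mapsto s^2\sum_{t\ne0}(e_t-e_0)^{\mathrm T}(e_{\lambda t}-e_0)$. This map sends $s-\Sigma$ to $s^2T$, so (iii) follows from (\ref{eq2}).
\end{proof}

\section{Completing the array}\label{sec5}

We now fill the blank cells and append runs. For two block matrices, we write $G\equiv G'$ if their difference is a linear combination of the restrictions of $\bT_\kappa$ to single classes of $\kappa$. It suffices to obtain an array with exactly $N$ rows and
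\begin{equation}\label{eq3}
G\equiv N\bT.
\end{equation}
Indeed, all diagonal blocks of $G$ have trace $N\operatorname{tr}T$, so the coefficients in the linear combination must then vanish.

\medskip\noindent\emph{Step 1: Dividing the blank cells.} An outer index is a triple $(i,z,c)$, where $c$ indexes $C_\rho$. Divide $\{1,\ldots,K\}$ into sets of size $f$. This divides $Z$ into \emph{fibers} of size $f$. Let $B\asymp N^{60\delta}$ be a multiple of $f$. Since $|Z|=N^{1-o(1)}$, we can partition $Z$ into unions of fibers $Z_0,Z_1,\ldots,Z_5$ as follows. Each of $Z_1,\ldots,Z_5$ has between $\varepsilon|Z|$ and $(\varepsilon+o(1))|Z|$ elements. The set $Z_0$ is a disjoint union of \emph{patches}, each of which is a union of fibers and consists of $B$ orbits of $\cB$.

Among the indices $c$, select $\lfloor(\rho^2+1)/(1+1/\varepsilon)\rfloor$ \emph{carriers}. Attach $1/\varepsilon$ of the other indices to each carrier, using no index twice. From now on, we keep only the outer columns with $z\in Z_0$ and an attached index $c$. There are at least $(1-7\varepsilon)W$ of them.

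The blank cells in these columns are of three kinds. In a \emph{patch cell}, row and column have the same $i$, the same $c$ and the same patch. In a \emph{reserve cell}, they have the same $i$, and the row has $z\notin Z_0$. All other blank cells are \emph{ordinary}. The ordinary cells form a simple set, by Theorem~\ref{th2}(iii) and repeated halving of the set of pairs of a patch and an index $c$. Every column contains the same number $n_0$ of them. As $M-W=(1+o(1))W/D$ and $\ell\ge20D$,
\begin{equation}\label{eq4}
(1-\varepsilon)W/D\le n_0\le(1+o(1))W/D.
\end{equation}

\medskip\noindent\emph{Step 2: The patch cells.} Identify a patch with $\cB\times\{1,\ldots,B\}$, and fix a nonzero linear form $l$ on $V_1$. Consider an array $A_0$ whose entry in row $(b,j,x)$ and column $(b',j',y)$ is
\[
l(x_1)+g(b,\beta_x,x_2;b',y),
\]
where the function $g$ does not depend on $y_4$. By Lemma~\ref{le6}(i), the nonzero entries in a column of $P$ lie in rows with different values of $(b,\beta_x,x_2)$. Hence we can choose $g$ so that $A_0$ has the level $a'$ wherever $P$ has the nonzero entry $\varphi(a)-\varphi(a')$; these requirements do not involve $j'$ or $y_4$. Change each such $a'$ to $a$. The resulting array has model matrix $\Phi(A_0)+P$ and balanced columns. We put it into all patches.

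The array $A_0$ is constant on $\alpha$-lines, so it is orthogonal to the regular part. By Lemmas \ref{le5} and \ref{le6}, the regular part and the patch cells together have a Gram matrix
\begin{equation}\label{eq5}
G_1\equiv N\bT-(w/r^2)\bT_\nu+I\otimes E_1.
\end{equation}
Here $E_1=G(A_0)+\Phi(A_0)^{\mathrm T}P+P^{\mathrm T}\Phi(A_0)$ is repeated once for each $i$, $c$ and patch. Since $A_0$ does not depend on $j$, $j'$, $x_4$ or $y_4$, the matrix $E_1$ is a matrix on the partition $\pi_1$ that ignores $j'$ and $y_4$. This partition has $k'\le N^{14\delta}$ classes per patch, each consisting of $B$ classes of $\kappa$. Because $E_1$ is the Gram matrix of the patch array minus $P^{\mathrm T}P$, we have $E_1\in\cE_{k'}$. Its entries are $O(BN^{14\delta})$.

\medskip\noindent\emph{Step 3: The additional runs.} By the choice of $\tau$, the number of missing runs is
\[
h=N-M(|V|-|V^0|)=(1-2\varepsilon+o(1))\,m^*W.
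\]
It is a multiple of $s^2$ and has the parity of $N$. Let $\pi_2$ partition the inner columns by their restrictions to $V'$. It has $k''\le|V'|=s^3Q_1$ classes, and the rows $V'$ form an OA on $\pi_2$.

Let $V''$ be a subspace of $V'$ of size $Q_1$ that contains the $\alpha$-line through zero. All inner columns are balanced on each coset of $V''$. For $b\in F$, choose pairwise disjoint subsets $U_{1b}$, $U_{2b}$ and, if $N$ is odd, $U_{3b}$ of $V'$. Here $U_{1b}$ and $U_{3b}$ are cosets of $V''$, and $U_{2b}$ is a coset with $s$ further points. Regard these sets as arrays on $\pi_2$, and let $U$ be their union, which has $m^*$ rows.

Each of the $k''$ columns of $U_{2b}$ can be balanced by changing at most $s$ entries within the coset. Among the rows of the coset that carry a surplus level, always choose one that has been changed least often. There are at least $Q_1/(2s)$ candidates and at most $s^4Q_1$ changes, so no row is changed more than $2s^5+1$ times. From now on, $U_{2b}$ denotes the balanced version, and $U'$ the union after the changes. As matrices with $k''$ block columns, $\Phi(U')-\Phi(U)$ has norm $O_s(1)$ and $\Phi(U)$ has norm at most $(s|V'|)^{1/2}$. Thus
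\begin{equation}\label{eq6}
\|G(U')-G(U)\|=O_s(Q_1^{1/2}).
\end{equation}

Select $\lceil(1-7\varepsilon)W\rceil$ of the outer columns. Only these will appear in the final array. For them, we construct $h$ runs with balanced columns and Gram matrix
\begin{equation}\label{eq7}
G_2=I\otimes\{(1-2\varepsilon)W\,G(U')+O(\eta W)\},
\end{equation}
where the matrix in braces is on $\pi_2$ and the error term is entrywise.

Suppose first that $N$, and hence $s$, is odd. Since $\log2/\log Q_1$ is irrational, there are $a$ and $a'$ with $2^a\equiv1\pmod{Q_1}$, $2^a\ge1/\eta$ and $(2^a+1)Q_1^{a'}=(1-2\varepsilon+O(\eta))W$. Let $C$ be the conference matrix over $\ZZ_{Q_1}$ of order $2^a+1$, and let $H$ be a full matrix over $\GF(Q_1)$ of order and weight $Q_1^{a'}$. Label the selected outer columns by distinct pairs $(o_1,o_2)$ of columns of $C$ and $H$. Index the rows of $U_{3b}$ by $u\in\GF(Q_1)$, and let $\sigma$ be a cyclic permutation of $\GF(Q_1)$. In the outer column $(o_1,o_2)$, the run $(b,j_1,j_2,u)$ is row $\sigma^{C(j_1,o_1)}(u)+H(j_2,o_2)$ of $U_{3b}$ if $j_1\ne o_1$, and the constant level $b+\Tr H(j_2,o_2)$ if $j_1=o_1$. Outer columns with different $o_1$ are orthogonal because of $C$, and those with equal $o_1$ because of $H$. This uses an odd multiple of $s^2$ runs.

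In all cases, the number $h'$ of runs still missing is now a multiple of $\omega s^2$. Put $g_1=Q_1$ and $g_2=Q_1+s$. The two numbers $g_j\operatorname{lcm}(2,g_j)$ have greatest common divisor $\omega s^2$. So there are integers $H_j\equiv s\pmod{\operatorname{lcm}(2,g_j)}$ with $H_1-H_2=O(1)$ and
\[
h'=g_1(H_1+s)+g_2(H_2+s).
\]
By (P1), $H_j=\sum_{b\in F}q_{jb}$ with primes $q_{jb}\equiv1\pmod{g_j}$ of size $(1-2\varepsilon+O(\eta))W$. For each $(j,b)$, label the selected outer columns by distinct columns $o$ of the conference matrix $C$ over $\ZZ_{g_j}$ of order $q_{jb}+1$. Index the rows of $U_{jb}$ by $u\in\ZZ_{g_j}$. In the outer column $o$, the run $(j_1,u)$ is row $u+C(j_1,o)$ of $U_{jb}$ if $j_1\ne o$, and the constant level $b$ if $j_1=o$. Different outer columns are again orthogonal. Over all $b$, the constant rows are balanced, and there are $O(\eta W)$ of them. This proves (\ref{eq7}).

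\medskip\noindent\emph{Step 4: The ordinary cells.} A \emph{filler} is an array $A$ on $\kappa$, with rows $(u,x_4)\in\GF(Q_2)\times(V_4\setminus\{0\})$, which is balanced for each fixed $x_4$. It can be put into any simple set of blank cells whose rectangles have unions of fibers as row sets, as follows.

Split the column sets of the rectangles into boundedly many parts, so that Lemma~\ref{le1}, with $Q_2$ in place of $s$, provides an $\OA(|I|,Q_2^{|J|},2)$ for each rectangle $I\times J$. This is possible because $f$ is large. Call this array $H$. In each outer row, assign pairwise independent linear forms $u:V_3\to\GF(Q_2)$ to the rectangles that meet it. The size of $V_3$ permits this simultaneously for the two simple sets that will be filled. In the cell $(o,o')$, the inner row $x$ receives row $(u(x_3)+H(o,o'),x_4)$ of $A$.

Different rectangles are orthogonal because of the forms $u$. Different outer columns of one rectangle are orthogonal because of $H$. The entries do not depend on $\alpha_x$, $x_1$ or $x_2$. They are therefore orthogonal to the regular part, to $A_0$ and, by Lemma~\ref{le6}(i), to $P$. So each cell simply adds $(|V^0|/Q_2)G(A)$ to the Gram matrix of its outer column.

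We choose the filler so as to cancel the main term of (\ref{eq7}). Put $\theta=(1-2\varepsilon)W/(n_0D)$. By (\ref{eq4}), $\theta\le1-\varepsilon$. On $\pi_2$, we have
\[
G(V')-\theta G(U')=\theta G(V'\setminus U)+(1-\theta)|V'|(\bT+E),\qquad E=\frac{\theta\{G(U)-G(U')\}}{(1-\theta)|V'|}.
\]
For large $Q_1$, Lemma~\ref{le3} applies to $E$: its norm is small by (\ref{eq6}), and $\mu_{ya}=O_s(1/(\varepsilon Q_1))$. Hence the left-hand side is $|V'|-\theta m^*$ times the expected Gram matrix of a random row. This row has uniform marginals, since the diagonal blocks are multiples of $T$. Round its probabilities to multiples of $1/Q_2$, and restore balance by changing a number of entries that does not depend on $Q_2$. For large $Q_2$, this gives a balanced array $A_1$ with $Q_2$ rows such that $G(A_1)/Q_2$ is within $\eta$ of the expected Gram matrix.

Let $n_1=\lfloor(D-1)Q_1/(|V^0|-\theta m^*)\rfloor$. Assign each coset of $V''$ in $V^0\setminus V'$, repeated $Q_2/Q_1$ times, to $n_1$ values of $x_4$. Assign $A_1$ to the remaining $n_2$ values. Since $D=|V^0|^3$, we have $n_2Q_1/n_1=|V'|-\theta m^*+o(1)$. The cosets together have Gram matrix $|V^0|\bT_\kappa-G(V')$. Therefore this filler $A$ satisfies
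\[
\frac{|V^0|}{Q_2}G(A)\equiv\frac{n_1|V^0|}{Q_1}\{-\theta G(U')+O(\eta)\},\qquad \frac{n_1|V^0|}{Q_1}=(1+o(1))D.
\]
Put it into the ordinary cells, and let $G_3$ be their contribution. By (\ref{eq7}) and the choice of $\theta$,
\begin{equation}\label{eq8}
G_2+G_3\equiv I\otimes E_2
\end{equation}
on the selected outer columns. The matrix $E_2$ is on $\pi_2$ and has entries $O(\eta W)$. It is an integer combination of Gram matrices of balanced arrays whose run sizes are multiples of $s^2$, so $E_2\in\cE_{k''}$.

\medskip\noindent\emph{Step 5: The reserve cells.} Each of the sets $Z_j$, $1\le j\le5$, can be used as follows. Divide $Z_0$ into \emph{groups} with between $g$ and $2g$ elements, where $g\ge2f/\varepsilon$. Divide $Z_j$ as evenly as possible into the same number of parts, each a union of fibers. Each part has at least $\varepsilon g/2$ elements. A \emph{window} consists of the reserve cells whose column lies in a group and whose row lies in the corresponding part, for fixed $i$ and arbitrary indices $c$. The reserve cells outside the windows form a simple set. We fill them as in Step~4, using a resolved OA on $\kappa$ as the filler. Their contribution is $\equiv0$.

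Fix a window and a carrier $c$, and consider the columns of the window that are attached to $c$. Let $A'$ and $A''$ be resolved arrays on these columns. The rows of $A''$ are indexed by the pairs $(z,x)$ of an element of the part and an inner row, in such a way that each balanced set of $s^2$ rows lies in an $\alpha$-line with $z$ fixed. The rows of $A'$ are indexed by the pairs of an element of the part and an $\alpha$-line, in such a way that only $x_1$ varies within a balanced set. In the outer row $(i,z,c')$, the inner row $x$ receives
\[
\text{row }(z,\,C_\rho(c',c)\,x)\text{ of }A''\quad\text{if }c'\ne c,\qquad \text{row }(z,\text{line of }x)\text{ of }A'\quad\text{if }c'=c.
\]

These entries are orthogonal to all others in the same rows. Indeed, $A''$ is balanced on $\alpha$-lines, while fillers and the arrays $A'$ are constant on them. The array $A'$ is orthogonal to the regular part for the same reason, and to fillers because it is balanced in $x_1$. Finally, compare $A''$ with the array $A''$ of another carrier, or with a column of the regular part. For fixed $z$, the two use different columns of $C_\rho$, since carriers are not among the outer columns kept. Their translations thus have uniformly distributed differences, and the sum over $c'$ is zero.

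So the only effect is to add $\rho^2G(A'')+QG(A')$. Since $D\to\infty$, shorter arrays can be padded to the required length with resolved OAs on $\kappa$ from Lemma~\ref{le1}. We have shown:
\begin{quote}
Up to $\equiv$, we may add $\rho^2G(A'')+QG(A')$ on the columns belonging to each $i$, carrier and group, for any resolved arrays $A'$ and $A''$ with at most $c_*g|V|$ rows, where $c_*=\varepsilon/(8Q)$.
\end{quote}

\medskip\noindent\emph{Step 6: Removing the errors.} By (\ref{eq5}) and (\ref{eq8}), it remains to add $(w/r^2)\bT_\nu-I\otimes E_1-I\otimes E_2$. As $\rho$ and $Q$ are coprime, we can write
\[
w/r^2=\rho^2a''+Qa',\qquad -E_j=\rho^2E_j''+QE_j'\quad(j=1,2).
\]
Here $a'$ and $a''$ are multiples of $s^2$ within $O(\rho^2)$ of $a=w/\{r^2(\rho^2+Q)\}=N^{2\delta-o(1)}$. The matrices $E_j'$ and $E_j''$ lie in the same group $\cE_{k'}$ or $\cE_{k''}$ as $E_j$, and $E_j'$ has entries $O(\rho^2)$. Split all four matrices according to Lemma~\ref{le2}. In each application of that lemma below, we construct the array for the largest group and delete columns for the smaller ones.

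\begin{enumerate}
\item For $Z_1$, take $g=\lceil2a/(c_*|V|)\rceil$, and use OAs on $\nu$ with $a'$ and $a''$ rows. They need at most $2g|V|/(\varepsilon r^2)$ distinct columns. So they exist by Lemma~\ref{le1}, if $r$ is large in terms of $s$, $\varepsilon$ and $Q$.

\item For $Z_2$, let the groups be the patches, and apply Lemma~\ref{le2}(i) to $E_1'$ and $E_1''$. This takes $O(N^{42\delta})$ rows, and $g\ge B\asymp N^{60\delta}$.

\item For $Z_3$, let each group consist of between $B$ and $2B$ patches, and apply Lemma~\ref{le2}(ii) to $E_1'$ and $E_1''$. This takes $O(BN^{56\delta})$ rows, and $g\ge B^2$.

\item For $Z_4$, use groups of bounded size, and apply Lemma~\ref{le2}(i) to $E_2'$ and $E_2''$. This takes $O(1)$ rows, and $|V|\to\infty$.

\item For $Z_5$, use the single group $Z_0$, and apply Lemma~\ref{le2}(ii) to $E_2'$ and $E_2''$. This takes $O(\eta W/\rho^2)+O(|Z|)$ rows.
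\end{enumerate}

These arrays add what is required, together with unwanted multiples of $\bT_{\pi_1}$ and $\bT_{\pi_2}$. For the arrays $A'$, and likewise for the arrays $A''$, the total coefficients are multiples of $s^2$ of sizes $O(N^{116\delta})$ and $O(\eta W/\rho^2)+O(|Z|)$, respectively.

We remove these terms with further rows in the arrays for $Z_5$. There, $\pi_1$ has $O(|Z||V^0|/B)$ classes, each made of $B$ classes of $\kappa$. The partition $\pi_2$ has $O(|Z|)$ classes, each made of at most $|V^0|$ classes of $\kappa$. First append resolved OAs on $\pi_1$ and on $\pi_2$, so that both coefficients become large enough for Lemma~\ref{le2}(iii). Then apply that lemma. Altogether, each array for $Z_5$ has at most
\[
|V^0|\{O(\eta W/\rho^2)+O(|Z|)\}
\]
rows. Now $W/\rho^2\le2\ell|Z|=O(D|Z|)$, with a constant that depends only on $Q$. So the number of rows is $(O(\eta)+o(1))|Z||V|$. For small $\eta$, this is less than the available number $c_*|Z_0||V|$.

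\begin{proof}[Proof of Theorem~\ref{th1}]
Restrict the completed array to the outer columns selected in Step~3, and append the $h$ additional runs. The result has $N$ rows and satisfies (\ref{eq3}), so it is an OA. By (\ref{eq1}), its number of factors is at least
\[
(1-7\varepsilon)W\cdot(1-3\varepsilon)\frac{|V|}{s-1}\ge(1-11\varepsilon)\frac{N}{s-1}.
\]
As $\varepsilon$ was arbitrarily small, the theorem follows.
\end{proof}

\section{Discussion}\label{sec6}

For prime power numbers of levels, the arithmetic of the run size beyond divisibility by $s^2$ has no first order effect on the number of factors available at resolution III. This is an existence result. The run sizes for which the construction works are far beyond those of practical experiments, and we have not worked out a rate for the $o(1)$ term.

Two questions are not settled here. The first is whether Theorem~\ref{th1} holds when $s$ is not a prime power. The field structure enters in an essential way through Lemma~\ref{le6}(ii). The second concerns the quality of the arrays within resolution III. Our construction contains large regular parts and makes no attempt to control the aliasing of main effects with two-factor interactions. It would be valuable to know whether every large admissible run size has a nearly saturated array whose generalized resolutions $\mathrm{GR}$ and $\mathrm{GR}_{\mathrm{ind}}$, in the sense of Gr\"omping and Xu (2014), are close to four.

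\section*{Appendix: Proofs of Lemmas \ref{le1}--\ref{le3}}

\begin{proof}[Proof of Lemma~\ref{le1}]
Let $m$ be even, and identify the levels with $\ZZ_s$. By (P1), $m/s-s=\sum_{b\in\ZZ_s}q_b$ with primes $q_b\equiv1\pmod s$, all larger than $n$ if $C$ is large. For each $b$, take the first $n$ columns of the conference matrix $C_b$ over $\ZZ_s$ of order $q_b+1$. For $u\in\ZZ_s$, let the row $(b,x,u)$ have the entry $u+C_b(x,y)$ in column $y\ne x$, and the entry $b$ in column $x$. There are $m$ rows. In any two columns, all pairs of levels are equally frequent, both among the rows with $x$ different from these columns and among the remaining rows. For $x\le n$, the $s^2$ rows with that $x$ form a balanced set. For $x>n$, the $s$ rows with given $(b,x)$ are already balanced, and these sets can be grouped $s$ at a time.

If $m$ is odd, first split off the regular array with entries $u+x\cdot y$, where $u\in F$, $x,y\in F^j$ and $j\ge1$ is least with $s^j\ge n$.
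\end{proof}

\begin{proof}[Proof of Lemma~\ref{le2}]
The group $\cE_k$ has a basis consisting of $s^2\bT$ and $O(k^2)$ \emph{elementary} matrices. The only nonzero blocks of an elementary matrix are one off-diagonal block $s^2(e_a-e_0)^{\mathrm T}(e_b-e_0)$, with $a,b\ne0$, and its transpose. We first show that, for a common $m_0=O(k)$ and every elementary matrix $L$, both $m_0\bT+L$ and $m_0\bT-L$ are Gram matrices of resolved arrays.

The OA just constructed contains $s$ rows, within one balanced set, on which each column takes every level once. Take two copies of this OA, and let $y$ and $y'$ be the columns in question. Relabel the levels of $y$ and $y'$ separately in each copy, so that on these $s$ rows the first copy reads $(u,\tilde v)$ and the second $(\tilde u,v)$. Here $u$ and $v$ are arbitrary orderings of the levels, $\tilde u$ is $u$ with entries 1 and 2 exchanged, and $\tilde v$ is $v$ with entries 1 and 3 exchanged. Now swap $v$ and $\tilde v$ between the copies. The other columns agree in the two copies, so only the block $(y,y')$ and its transpose change. The change is
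\[
\{\Phi(u)-\Phi(\tilde u)\}^{\mathrm T}\{\Phi(v)-\Phi(\tilde v)\}=s^2(e_{u_1}-e_{u_2})^{\mathrm T}(e_{v_1}-e_{v_3}),
\]
which can be made any elementary block, with either sign.

Let $E^a$ have as coefficients the remainders modulo $s^4$ of the elementary coefficients of $E$. Stacking $O(nk^2)$ of the above arrays, each with $nk$ columns, proves (i).

For (ii), let $A$ be resolved, and let $\mu$ be a multiple of $s^4$ that is at least a large constant times $n$. Index each balanced set of $A$ by $\GF(s^2)$. Take an $\OA(\mu,(s^2)^n,2)$, say $H$, from Lemma~\ref{le1}. For each row $j$ of $H$, write $n$ copies of $A$ side by side, with the rows of copy $i$ translated by $H(j,i)$ within every balanced set. The stacked array is resolved and has Gram matrix $I_n\otimes\mu G(A)$. If the elementary matrix $L$ has coefficient $s^4c_L$ in $E^b$, apply this to the arrays for $m_0\bT+L$ and $m_0\bT-L$, with multiplicities $\mu+s^4c_L$ and $\mu$. A common $\mu=O(e+n)$ suffices.

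For (iii), take a resolved OA on $\pi$ with $m$ rows. Let $j$ be least with $s^j\ge B$, and label the classes of $\kappa$ within each class of $\pi$ by distinct vectors $i\in F^j$. For each nonzero $\xi\in F^j$, take a copy of the OA with $\xi\cdot i$ added to the columns labeled $i$. If $\xi=0$ were included, we would obtain an OA on $\kappa$. Hence the Gram matrix is $ms^j\bT_\kappa-m\bT_\pi$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le3}]
Put $m_y=\sum_a\mu_{ya}\varphi(a)$. For $y\ne y'$, write
\[
E_{yy'}-m_y^{\mathrm T}m_{y'}=\sum_{a,b\ne0}R_{ya,y'b}(e_a-e_0)^{\mathrm T}(e_b-e_0),
\]
and let $R$ vanish for $y=y'$. Then $R$ is symmetric and $\|R\|=O(c)$. The spectral norm is submultiplicative for entrywise products. So the entrywise sine of $2\pi s^2R$ has norm at most $\sinh(2\pi s^2\|R\|)$, which is less than one for small $c$. Let $\sigma_{ya}$ be the signs of a centered Gaussian vector with covariance matrix $I+\sin(2\pi s^2R)$. By the arcsine formula, the covariance matrix of these signs is $I+4s^2R$.

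Given the signs, choose the entries of a row independently. In column $y$, the level $a\ne0$ has probability $1/s+\mu_{ya}+\sigma_{ya}/(2s^2)$, and the level $0$ has the remaining probability. All these numbers are nonnegative for small $c$. The marginal probabilities are $1/s+\mu_{ya}$, which gives the diagonal blocks. The conditional mean of the coded entry is $m_y+\sum_{a\ne0}\sigma_{ya}(e_a-e_0)/(2s)$, which gives the off-diagonal blocks $E_{yy'}$.
\end{proof}

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}\small
\item Addelman, S. and Kempthorne, O. (1961). Some main-effect plans and orthogonal arrays of strength two. \emph{Ann. Math. Statist.} \textbf{32} 1167--1176.
\item Craigen, R. (1995). Signed groups, sequences, and the asymptotic existence of Hadamard matrices. \emph{J. Combin. Theory Ser. A} \textbf{71} 241--254.
\item de Launey, W. and Dawson, J. E. (1994). An asymptotic result on the existence of generalised Hadamard matrices. \emph{J. Combin. Theory Ser. A} \textbf{65} 158--163.
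\item de Launey, W. and Gordon, D. M. (2001). A comment on the Hadamard conjecture. \emph{J. Combin. Theory Ser. A} \textbf{95} 180--184.
\item Deng, L.-Y. and Tang, B. (1999). Generalized resolution and minimum aberration criteria for Plackett--Burman and other nonregular factorial designs. \emph{Statist. Sinica} \textbf{9} 1071--1082.
\item Dillon, J. F. (1974). Elementary Hadamard difference sets. Ph.D. thesis, Univ. Maryland.
\item Graham, S. W. and Shparlinski, I. E. (2008). On RSA moduli with almost half of the bits prescribed. \emph{Discrete Appl. Math.} \textbf{156} 3150--3154.
\item Green, B. and Tao, T. (2010). Linear equations in primes. \emph{Ann. of Math.} \textbf{171} 1753--1850.
\item Gr\"omping, U. and Xu, H. (2014). Generalized resolution for orthogonal arrays. \emph{Ann. Statist.} \textbf{42} 918--939.
\item Hedayat, A. S., Sloane, N. J. A. and Stufken, J. (1999). \emph{Orthogonal Arrays: Theory and Applications}. Springer, New York.
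\item Kharaghani, H. (1985). New class of weighing matrices. \emph{Ars Combin.} \textbf{19} 69--72.
\item Krivine, J.-L. (1979). Constantes de Grothendieck et fonctions de type positif sur les sph\`eres. \emph{Adv. Math.} \textbf{31} 16--30.
\item Mark, J. (2026). Sparse multi-base representations and asymptotic existence of Hadamard matrices. Preprint, aiXiv:2611.00465.
\item McFarland, R. L. (1973). A family of difference sets in non-cyclic groups. \emph{J. Combin. Theory Ser. A} \textbf{15} 1--10.
\item Rao, C. R. (1947). Factorial experiments derivable from combinatorial arrangements of arrays. \emph{Suppl. J. Roy. Statist. Soc.} \textbf{9} 128--139.
\item Seberry Wallis, J. (1976). On the existence of Hadamard matrices. \emph{J. Combin. Theory Ser. A} \textbf{21} 188--195.
\item Seberry Wallis, J. and Whiteman, A. L. (1975). Some results on weighing matrices. \emph{Bull. Austral. Math. Soc.} \textbf{12} 433--447.
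\item Thorner, J. and Zaman, A. (2024). Refinements to the prime number theorem for arithmetic progressions. \emph{Math. Z.} \textbf{306}, article 54.
\item Xu, H. and Wu, C. F. J. (2001). Generalized minimum aberration for asymmetrical fractional factorial designs. \emph{Ann. Statist.} \textbf{29} 1066--1077.
\item Young, C. (2026). An asymptotic form of the Hadamard conjecture. Preprint, arXiv:2612.12372.
\end{list}

\end{document}
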